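# All Exact Solutions of Abelian Type of a Generalized Shallow Water Wave Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the solutions of the generalized shallow water wave equation that are rational in $x$, exponentials, elliptic functions or Abelian functions of any genus, with arbitrary analytic dependence on time. No travelling wave form is assumed. Apart from two trivial classes, every such solution is a single Weierstrass wave with an arbitrary law of motion, unless the equation is one of its two integrable cases or $\beta/(\alpha+\beta)$ is an integer of modulus at least two. For each excluded value we give a further solution, so this condition is necessary and sufficient. The proof rescales a solution near a pole until it becomes rational, and shows that the poles of a rational solution cannot collide.

Keywords: *Shallow Water Wave Equation, Exact Solutions, Abelian Functions, Pole Dynamics, Non-integrability.*

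PACS number(s): *02.30.Jr, 02.30.Ik, 05.45.-a*

## 1 Introduction

Closed-form solutions of non-integrable wave equations are usually found by substituting a finite expansion in hyperbolic or elliptic functions. Such a calculation does not tell us what lies outside the chosen expansion. For travelling waves, which obey an ordinary differential equation, completeness can sometimes be proved by complex analysis [1, 2]. The question is harder when several phases are allowed, since there is then no ordinary differential equation to start from.

We consider this question for the generalized shallow water wave (GSWW) equation
$$u_{xxxt}+\alpha u_xu_{xt}+\beta u_tu_{xx}-u_{xt}-u_{xx}=0,\qquad \alpha\beta(\alpha+\beta)\neq0. \tag{1}$$
It is integrable for $\alpha=2\beta$ and $\alpha=\beta$ [3, 4], and Hietarinta [5] showed that only these cases have a Hirota bilinear form. Clarkson and Mansfield [6] found that only they pass the Painlevé test. They also catalogued the symmetry reductions of (1) and solved the travelling wave reduction by the Weierstrass function. Bagchi, Das and Ganguly [7] obtained elliptic, hyperbolic and rational travelling waves from an expansion in positive and negative powers of a Jacobian function. Further one-phase expressions appear in [8, 9]. These works leave open whether the non-integrable equations have exact solutions with more than one phase. Failure of the Painlevé test does not settle this, because the local expansion at a pole still contains arbitrary functions.

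Let $G$ be a connected commutative complex algebraic group and $\gamma:\mathbb C\to G$ a holomorphic homomorphism. We call $F(\gamma(x))$ an *Abelian function* if $F$ is rational on $G$ and the composition is defined. Examples are $x$, $e^{\kappa x}$, elliptic functions and the Weierstrass function $\zeta$ of $\kappa x+x_0$, and logarithmic derivatives of theta functions along a line. A solution is of *Abelian type* if
$$u=\frac{\sum_j A_j(t)f_j(x)}{\sum_j B_j(t)f_j(x)}, \tag{2}$$
where the sums are finite, the $f_j$ are Abelian functions, and the $A_j,B_j$ are arbitrary holomorphic functions on a disc $\Delta$.

By the addition theorems, (2) includes every rational expression in such functions of any number of phases $\kappa_ix+\phi_i(t)$. It thus covers the usual multi-soliton, breather, rational, soliton–cnoidal and finite-gap forms. The name follows Krichever and Shiota [10], who studied a related class for the KP equation.

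Put
$$u=\frac x\alpha+\frac t\beta+\frac{12}{\alpha+\beta}\,U,\qquad n=\frac{\beta}{\alpha+\beta},\qquad a=12(1-n),\qquad b=12n. \tag{3}$$
With $V=U_x$ and $\rho=U_t$, Equation (1) becomes
$$\rho_{xxx}+aV\rho_x+bV_x\rho=0,\qquad a+b=12,\quad ab\neq0. \tag{4}$$
It has the following solutions:

- **Class 1:** $U=f(x)$.
- **Class 2:** $U=kx+g(t)$.
- **Class 3:** $U=\zeta(x-\psi(t);g_2,g_3)+k\left(x+\frac\alpha\beta\psi(t)\right)+C$.

Here $f,g,\psi$ are arbitrary functions and $k,C,g_2,g_3$ are constants. Degenerate invariants $g_2,g_3$ are allowed. Class 3 is a symmetry reduction found in [6]. For $\psi=ct+x_0$ and $12k=-1/c-\beta/\alpha$ it gives the nonlinear travelling waves of [7]. Our result determines exactly when there is nothing else.

**Theorem.** *Every solution of* (1) *of Abelian type belongs to Class 1, 2 or 3 if and only if*
$$n\notin\left\{\tfrac12,\tfrac13\right\}\cup\{\pm2,\pm3,\pm4,\dots\}. \tag{5}$$

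The values $\frac12$ and $\frac13$ are the integrable cases. When $\alpha\beta>0$ they are the only exceptions.

The proof uses the expansion of Weiss, Tabor and Carnevale [11], applied to (1) in [6], and the view of poles as particles due to Airault, McKean and Moser [12]. The rescaling step is an algebraic counterpart of Zalcman's principle [13].

Section 2 analyses the poles and finds all solutions rational in $x$. Section 3 reduces the general case to the rational one and then treats the excluded parameters. Section 4 is a summary.

## 2 Pole analysis for the GSWW equation

We assume (5) until Section 3.3. All statements are local in $t$, and we shrink $\Delta$ to a neighbourhood of a generic time whenever convenient. The field of meromorphic functions on $\Delta$ is denoted by $\mathcal M$. Equation (4) is invariant under every change of time $t\mapsto\theta(t)$. A pole $x=\psi(t)$ is *fixed* if $\psi$ is constant and *movable* otherwise.

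### Case 1: Movable poles

Take $s=\psi(t)$ as time and put $z=x-s$. Then (4) reads
$$U_{zzzz}+12U_zU_{zz}=U_{zzzs}+aU_zU_{zs}+bU_sU_{zz}. \tag{6}$$
The most singular terms of the two summands on the left must cancel. This forces a simple pole of residue 1:
$$U=\frac1z+\sum_{j\ge1}c_j(s)z^{j-1}.$$
With a prime for $d/ds$, the coefficients of $z^{-3},\dots,z^1$ in (6) give
$$\begin{aligned}
&c_2=nc_1',\qquad (b-4)c_2'=8c_3,\qquad (b-6)c_3'=0,\\
&5(b-6)c_4'=-24c_5-ac_2c_2',\\
&6(b-4)c_5'=48c_3^2-24c_3c_2'-2ac_2c_3'.
\end{aligned}\tag{7}$$

**Lemma 1.** *(a) At a movable pole, $c_1=Q(\psi)$ and $c_2=nQ'(\psi)$, where $Q$ is a complex polynomial of degree at most 2. The coefficient $c_3$ is constant. Both $c_5$ and $c_4+c_2^2/5$ are complex polynomials in $\psi$ of degree at most 1.*

*(b) If all $c_j$ with $j\ge2$ are constant, then $U$ belongs to Class 3.*

*Proof.* By (5), $b\neq4,6$. Hence $c_3$ and $q=c_2'$ are constant, and $c_3=(b-4)q/8$. The last relation in (7) gives $c_5'=(b-8)q^2/8$. Differentiating the preceding one gives
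$$5(b-6)c_4''=-3(b-8)q^2-(12-b)q^2=-2(b-6)q^2 .$$
So $c_4''=-2q^2/5$, which proves (a).

In (b), $P=c_2-U_z$ depends only on $z$, and (6) becomes $P_{zzz}=12PP_z$. Since $P$ has a pole at $0$, it equals $\wp(z)$ for some invariants. Thus $U=\zeta(z)+c_2z+c_2\psi/n+C$, which is Class 3 with $k=c_2$. ∎

### Case 2: Fixed poles and growth at infinity

**Lemma 2.** *Let $U$ be a solution of Abelian type with $\rho\not\equiv0$.*

*(a) At a fixed pole $\xi$ we have $U=r/(x-\xi)+c_1+O(x-\xi)$, with $r$ and $c_1$ constant.*

*(b) If $U$ is rational in $x$, then $U=O(x)$ at infinity.*

*(c) If $U$ is an exponential polynomial in $x$, then it is a polynomial in $x$.*

*Proof.* Take $\xi=0$. Suppose that the pole in (a) is multiple, or that (b) or (c) fails. In each case we write $U=\sum_{j\ge0}U_j$ with $U_0\neq0$, as follows.

- In (a) and (b), $U_j=b_j(t)x^\mu w^j$. Here $w=x$ and $\mu\le-2$ in (a), while $w=1/x$ and $\mu\ge2$ in (b). Put $\sigma=|\mu+1|$.
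- In (c), choose a homomorphism $\omega$ from the additive group generated by the exponents to $\mathbb Z$. We can take it injective on the set formed by the exponents and $0$, with a positive maximum $\sigma$ on this set. Let $U_j$ be the term $P_j(x,t)e^{\lambda_jx}$ with $\omega(\lambda_j)=\sigma-j$, or zero if there is none.

Set $\mathcal B(f,g)=af_xg_x+bf_{xx}g$. With a dot for $\partial_t$, and $U_j=0$ for $j<0$, Equation (4) splits into
$$\sum_{i+l=j}\mathcal B(U_i,\dot U_l)+\partial_x^3\dot U_{j-\sigma}=0,\qquad j\ge0. \tag{8}$$

The kernel of $\mathcal B(U_0,\cdot)$ is spanned by $(\partial_xU_0)^{-b/a}$. It does not contain $x^\mu$, because $\mu\ne n$ by (5). It contains no nonzero polynomial multiple of $e^{\lambda_0x}$, because $a+b\ne0$. Hence $\dot U_0=0$.

Let $h\ge1$ be the first index with $\dot U_h\ne0$. By (8), $\dot U_h$ spans this kernel, so after a change of time $\dot U_h=\phi(x)$. The function $\phi$ is not constant, since $\partial_x^2U_0\ne0$.

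For $j>h$, the operator $\mathcal B(U_0,\cdot)$ is injective on functions of the form allowed for $U_j$. Induction in (8) now shows that $U_j$ is a polynomial in $t$ of degree at most $j/h$. Collect the terms of degree exactly $j/h$ into a series
$$U_*=U_0+t\phi+O(t^2).$$
The last term of (8) has degree less than $j/h-1$. Therefore $V_*=\partial_xU_*$ and $\rho_*=\partial_tU_*$ satisfy
$$aV_*\,\partial_x\rho_*+b\,\rho_*\,\partial_xV_*=0. \tag{9}$$

We claim that $U_*$ is rational in $t$. In (c) it is a finite sum. In (a) and (b), the series $S=\sum b_jw^j$ satisfies $BS=A$ with $B\ne0$, where $A,B$ are $\mathcal M$-linear combinations of finitely many fixed power series in $w$. This is a linear system over $\mathbb C(t)$ for the coefficients of $A$ and $B$, so these may be chosen in $\mathbb C[t]$. Give $w$ degree $1$ and $t$ degree $-h$. The parts of lowest degree satisfy $B_*x^{-\mu}U_*=A_*$, and $A_*,B_*$ are polynomials in $w,t$. This proves the claim.

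Suppose that $V_*$ has order $m\neq0$ along a curve $x=\psi(t)$ with $\dot\psi\ne0$. By (9), $\rho_*$ has order $-bm/a\ne0$ there. The identity $\partial_x\rho_*=\partial_tV_*$ then gives $-bm/a=m$, contrary to $a+b=12$.

So the zeros and poles of $V_*$, as a rational function of $t$, do not depend on $x$. Hence $V_*$ is a function of $t$ times a function of $x$. This makes $\partial_x\phi$ proportional to $\partial_xU_0$, which is impossible because both are nonzero and their exponents differ. We have proved (b), (c) and the simplicity of the pole in (a).

Finally, at a fixed simple pole the coefficient of $x^{-4}$ in (4) is $\dot r\,[(a+2b)r-6]$. So $r$ is constant. The coefficient of $x^{-3}$ is then $2br\dot c_1$, so $c_1$ is constant. ∎

### Case 3: Rational solutions

**Proposition 3.** *A solution that is rational in $x$ and has $\rho\not\equiv0$ either belongs to Class 2 or is*
$$U=\frac1{x-\psi}+k\Big(x+\frac\alpha\beta\psi\Big)+C,\qquad\dot\psi\not\equiv0. \tag{10}$$

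*Proof.* By Cases 1 and 2,
$$U=\sum_p\frac{r_p}{x-p}+kx+g(t).$$
The residues $r_p$ are nonzero constants, equal to 1 at movable poles. Letting $x\to\infty$ in (4) gives $k\dot k=0$, so $k$ is constant. If no pole moves, then $\rho=\dot g\neq0$ and (4) gives $V_x=0$. This is Class 2.

Assume that some pole moves. It suffices to show that all differences of poles are constant. Then every pole moves, the $c_j$ with $j\geq2$ are constant, and Lemma 1(b) gives (10).

Suppose that some difference is not constant. The field generated over $\mathbb C$ by $g$ and the poles is finitely generated. It therefore has a non-archimedean absolute value, trivial on $\mathbb C$, for which this difference is less than 1. In the rest of this proof $|\cdot|$ denotes that absolute value.

Among the differences of distinct poles, choose $\epsilon=p_2-p_1$ with $|\epsilon|$ least. Since $|\epsilon|<1$, we may assume that $p_1$ is movable. Let $p_1,\dots,p_M$ be the poles within distance $|\epsilon|$ of $p_1$. Then $M\ge2$, and at most one of them is fixed. The residue classes $y_i$ of $(p_i-p_1)/\epsilon$ are distinct. Over the residue field, put
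$$f(y)=\sum_{i=1}^M\frac{r_{p_i}}{y-y_i}.$$

Let $c_j^{(i)}$ and $Q_i$ be the data of Lemma 1 at a movable $p_i$. The partial fraction formula shows that
$$\epsilon\,(c_1^{(i)}-kp_1-g)\qquad\text{and}\qquad\epsilon^jc_j^{(i)}\quad(j\ge2) \tag{11}$$
have absolute value at most 1. They reduce to the coefficients of $1$ and of $(y-y_i)^{j-1}$ in the Laurent series of $f$ at $y_i$.

*First suppose that $|p_1|\le1$.* By Lemma 1(a), $|c_j^{(i)}|\le1$ for $j\le5$. So $\epsilon(kp_1+g)$ has a finite reduction $C$, and $F=f+C$ satisfies
$$F=\frac1{y-y_i}+O\big((y-y_i)^5\big)$$
at every $y_i$ coming from a movable pole. The rational function $F'+F^2$ thus vanishes to order at least four at $y_1$. It is finite at infinity and has at most one pole, of order at most two. Hence it vanishes identically, and $F=1/(y-y_1)$. This contradicts $M\geq2$.

*Now suppose that $|p_1|>1$.* All of $p_1,\dots,p_M$ are then movable. By (11),
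$$|c_1^{(i)}-c_1^{(1)}|\le|\epsilon|^{-1},\qquad |Q_i'(p_i)|\le|\epsilon|^{-2}.$$
Taylor's formula gives $|(Q_i-Q_1)(p_1)|\le|\epsilon|^{-1}$. For every complex polynomial $R$ we have $|R'(p_1)|\le|R(p_1)|$, since $|p_1|>1$. It follows that $|c_2^{(i)}-c_2^{(1)}|\le|\epsilon|^{-1}$.

Thus all $\epsilon^2c_2^{(i)}$ have the same reduction $\kappa$. Also $\epsilon^3c_3^{(i)}$ reduces to zero, since $c_3^{(i)}$ is constant. Consequently
$$f'''+6f'^2-12\kappa f'$$
has no poles. It vanishes at infinity, so it is zero. Since $f'=-My^{-2}+O(y^{-3})$, its terms of order $y^{-2}$ and $y^{-4}$ give $\kappa=0$ and $6M^2-6M=0$. This again contradicts $M\geq2$. ∎

## 3 The degeneration method for the GSWW equation

### 3.1 Construction

Let $U$ be of Abelian type with $\rho\not\equiv0$. Taking a product of groups and then a closed subgroup, we may assume that all $f_j$ in (2) come from one group $G$ in which $\gamma(\mathbb C)$ is Zariski dense. A rational function on $G$ is then determined by its restriction to any coset of $\gamma(\mathbb C)$.

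We regard $U$ as an element of $\mathcal M(G)$, the field of rational functions on $G$ with coefficients in $\mathcal M$. The derivative $\partial_x$ becomes an invariant vector field $X$, and (4) holds on $G\times\Delta$. Every *translate* $U(p\gamma(x),t)$, $p\in G$, is a solution of Abelian type with $\rho\not\equiv0$.

Shrink $\Delta$ so that the polar divisor of $U$ contains no fibre $G\times\{t\}$. No component is everywhere tangent to $X$, since it would then contain a dense coset. A component that is everywhere tangent to $\partial_t$ has the form $D\times\Delta$. Let $D_0\subset G$ be the union of these hypersurfaces $D$. At a general point of any other component, a translate has a movable pole. By Case 1,
$$X(1/U)=1\quad\text{on every polar component not contained in }D_0\times\Delta. \tag{12}$$

**Proposition 4.** *The set $D_0$ is empty. At each movable pole of a translate of $U$, all $c_j$ with $j\ge2$ are constant.*

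*Proof.* We run the following argument twice. First we apply it to a fixed pole, assuming $D_0\ne\emptyset$, and reach a contradiction. Then we apply it to a movable pole, knowing that $D_0=\emptyset$. After replacing $U$ by a translate, the pole is at $x=\psi(t)$, with $\psi=0$ in the fixed case.

**Step 1: the field of coefficients.** Put
$$W(p,t)=U(\gamma(\psi(t))p,t)-c_1(t).$$
This lies in $\mathcal M(G)$ because the group law is algebraic, and it inherits (12). At $p=\gamma(z)$, Lemmas 1 and 2(a) give
$$W=\frac rz+\sum_{j\ge2}c_jz^{j-1},\qquad \rho=\dot W+\dot\psi\Big(\frac{c_2}n-W_z\Big). \tag{13}$$
Here $r$ is a nonzero constant, and the dot is taken at fixed $z$.

Write $BW=A$ with $B\neq0$ and $A,B\in\mathcal M\otimes E$, where $E$ is a finite-dimensional space of rational functions on $G$ regular at the identity. The field $K=\mathbb C(c_2,c_3,\dots)$ is contained in the field generated by the coefficients of $A$ and $B$. So it is finitely generated. Comparing powers of $z$ makes $BW=A$ a linear system over $K$, and we may therefore take $A,B\in K\otimes E$. Thus $W\in K(G)$. Property (12) holds over $K$, since it is unaffected by extension of the coefficient field.

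Let $d$ be the transcendence degree of $K$. If $d=0$, all $c_j$ with $j\ge2$ are constant. This is the assertion for a movable pole, and it contradicts $\rho\not\equiv0$ for a fixed one. So assume $d\ge1$.

Choose a $K$-linear map $\ell:\mathcal M\to K$ that does not annihilate all Laurent coefficients of $\rho$. Then $\delta=\ell\circ d/dt$ is a derivation of $K$. Put $v=\ell(\dot\psi)$, which is zero in the fixed case. Since (4) is linear in $\rho$, the nonzero series
$$\delta W+v(c_2/n-W_z) \tag{14}$$
solves (4), with $z$ in place of $x$ and $V=W_z$.

**Step 2: the rescaled limit is rational.** Choose a basis of $E$ whose restrictions to $\gamma(z)$ are $e_i=z^{o_i}(1+O(z))$, with distinct orders $o_i\le o$. Choose $N\ge o+4$ such that $K=\mathbb C(c_2,\dots,c_N)$. With a new indeterminate $\epsilon$, put
$$\hat c_j=\epsilon^jc_j,\qquad \hat W(y)=\epsilon W(\epsilon y)=\frac ry+\sum_{j\ge2}\hat c_jy^{j-1}.$$

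Let $Y$ be the normalization of the affine variety with coordinate ring $\mathbb C[\epsilon,\hat c_2,\dots,\hat c_N]$. It has function field $K(\epsilon)$ and dimension $d+1$. The element $\epsilon$ is not a unit of this ring, because the ring lies in $K[\epsilon]$. Hence $\{\epsilon=0\}\subset Y$ has a component $Y_0$ of dimension $d$.

Let $\mathcal O$ be the discrete valuation ring of $Y$ along $Y_0$, and $\mathfrak m$ its maximal ideal. A bar denotes reduction modulo $\mathfrak m$, so that $\bar c_j$ is the reduction of $\hat c_j$. Since normalization is finite,
$$\mathbb C(Y_0)\ \text{ is algebraic over }\ \mathbb C(\bar c_2,\dots,\bar c_N). \tag{15}$$

We claim that every $\hat c_j$ lies in $\mathcal O$, and that $\bar W=r/y+\sum\bar c_jy^{j-1}$ is rational in $y$.

The functions $\epsilon^{-o_i}e_i(\epsilon y)$ are holomorphic for small $\epsilon y$ and equal $y^{o_i}$ at $\epsilon=0$. We can write $\hat W=\hat A/\hat B$, where $\hat A,\hat B$ are combinations of these functions with coefficients in $\mathcal O$, not all in $\mathfrak m$. Then $\bar A,\bar B$ are polynomials of degree at most $o$, not both zero, and
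$$y\bar A\equiv\bar B\Big(r+\sum_{j=2}^N\bar c_jy^j\Big)\pmod{y^{N+1}}.$$
It follows that $\bar B\ne0$, and that $\bar A/\bar B$ has a simple pole of residue $r$ at $0$.

We must still show that no other pole of $\hat W$ approaches $0$. Regard $W$ as a rational function on $G\times Y$, and restrict it to a suitable smooth Zariski open subset of $Y$. Off $D_0$, property (12) shows that $W-X\tau/\tau$ is locally regular, where $\tau$ is a local equation of the polar divisor. Moreover, $\gamma^{-1}(D_0)$ is discrete. So there is $z_0>0$ such that, at a general point $P'\in Y$, all poles of $W(z;P')$ in $0<|z|<z_0$ have positive integer residues.

Take a general $P\in Y_0$, and $\eta>0$ such that $\bar B(y;P)\ne0$ for $0<|y|\le\eta$. As a general point $P'$ tends to $P$, the function $\hat W(y;P')$ tends to $(\bar A/\bar B)(y;P)$ uniformly on $|y|=\eta$. The sum of its residues inside this circle is $r$ plus a non-negative integer, and it tends to $r$. Hence $0$ is the only pole inside when $P'$ is close to $P$.

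By Cauchy's formula, each $\hat c_j(P')$ converges to the corresponding Laurent coefficient of $\bar A/\bar B$. So $\hat c_j$ has no pole along $Y_0$, and $\bar W=\bar A/\bar B$. This proves the claim.

**Step 3: the limit gives a time-dependent solution.** Extend $\delta$ by $\delta\epsilon=0$ and put $\hat v=v/\epsilon$. By (14) and the scaling invariance of (4), the series
$$\hat\rho=\delta\hat W+\hat v(\hat c_2/n-\hat W_y)$$
solves (4) with $V=\hat W_y$.

The ring $\mathcal O$ is a localization of a finitely generated algebra. We can therefore multiply the pair $(\delta,\hat v)$ by a power of a uniformizer $\pi$ so that $\delta\mathcal O$ and $\hat v$ lie in $\mathcal O$, but not both in $\mathfrak m$. Write $\epsilon$ as a unit times a positive power of $\pi$. The identity $\delta\epsilon=0$ then gives $\delta\pi\in\mathfrak m$. So $\delta$ induces a derivation $\bar\delta$ of $\mathbb C(Y_0)$, and $(\bar\delta,\bar v)\neq(0,0)$, where $\bar v$ is the reduction of $\hat v$.

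The reduction
$$\bar\rho=\bar\delta\bar W+\bar v(\bar c_2/n-\bar W_y)$$
solves (4) with $V=\bar W_y$, and it is not zero. Indeed, if $\bar v\ne0$ it has a double pole. If $\bar v=0$, then $\bar\delta\ne0$, and (15) shows that some $\bar\delta\bar c_j\neq0$.

Let $P(t)$ be an integral curve of the vector field $\bar\delta$ through a general point of $Y_0$. Along it, solve $\dot\chi=\bar v$ and $\dot g=\bar v\bar c_2/n$. Then
$$\tilde U(x,t)=\bar W(x-\chi(t);P(t))+g(t)$$
has $\tilde U_t=\bar\rho\not\equiv0$. It is a solution of (4), it is rational in $x$, and it has a pole at $x=\chi(t)$. Proposition 3 shows that it has the form (10). Therefore
$$\bar v\ne0,\qquad\bar c_3=\bar c_4=\dots=\bar c_N=0. \tag{16}$$

**Step 4: the contradiction.** At a fixed pole $v=0$, contrary to (16). Hence $D_0$ is empty.

At a movable pole, (15), (16) and $d\ge1$ give $\bar c_2\neq0$. So $c_2$ is not constant, and $\psi$ is an affine function of $c_2$. By Lemma 1(a),
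$$c_4=-\tfrac15c_2^2+\lambda c_2+\lambda',\qquad\lambda,\lambda'\in\mathbb C.$$
Multiplying by $\epsilon^4$ and reducing gives $\bar c_4=-\bar c_2^2/5\ne0$, contrary to (16). Hence $d=0$. ∎

### 3.2 Completeness of the Class 1–3 solutions

We can now prove that (5) is sufficient. If $\rho\equiv0$, the solution belongs to Class 1. Otherwise we use the construction above.

Suppose that $U$ has no polar component. Since $G$ is smooth, $U$ is then a finite $\mathcal M$-linear combination of regular functions on $G$. The translates of a regular function on an algebraic group span a finite-dimensional space. Its restriction to $\gamma$ thus satisfies a linear differential equation with constant coefficients, and is an exponential polynomial. By Lemma 2(c), $U$ is a polynomial in $x$. By Proposition 3, it belongs to Class 2.

Suppose instead that $U$ has a polar component. By Proposition 4 and Lemma 1(b), some translate belongs to Class 3. That translate satisfies $V_x\not\equiv0$ and
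$$V_x^2=4(k-V)^3-g_2(k-V)-g_3,\qquad\rho=\dot\psi\,(k/n-V).$$
By Zariski density these statements hold on $G\times\Delta$, and hence for $U$ itself. They give $V_t=-\dot\psi V_x$ and $k-V=\wp(x-\psi-x_0)$ with $x_0$ constant. Integration shows that $U$ belongs to Class 3. ∎

### 3.3 Further solutions for particular selections of the parameters

To prove that (5) is necessary, we give a solution rational in $x$ and outside Classes 1–3 for each excluded value of $n$.

**Selection I: $n=\frac12$.** Here (4) is $(\rho_{xx}+6V\rho)_x=0$. It is satisfied by
$$U=\frac1{x-t}+\frac1{x+t},$$
a special case of the superposition found in [6].

**Selection II: $n=\frac13$.** Here $a=8$ and $b=4$. Take
$$U=\frac{3x^2}{x^3+t},$$
whose derivative is a multiple of a rational KdV potential [12]. We have $\rho=-3\varphi^2$, where $\varphi=x/(x^3+t)$ satisfies $\varphi_{xx}+2V\varphi=0$. The square of any solution of this linear equation satisfies (4).

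In both selections the poles move with different velocities, which does not happen in Classes 1–3.

**Selection III: $n$ an integer, $|n|\ge2$.** Substitute $U=g(t)x^n+r/x$ in (4), with $r$ constant. The terms in $g\dot g$ cancel because $an+b(n-1)=0$. What remains is
$$n\left[(n-1)(n-2)+12(n+1)r\right]\dot g\,x^{n-3}.$$
Hence
$$U=g(t)\,x^n-\frac{(n-1)(n-2)}{12(n+1)\,x}$$
is a solution for every $g$. It falls under the scaling reduction of [6]. For non-constant $g$ it has $V_t\ne0$ and no movable pole, so it lies outside Classes 1–3.

This completes the proof of the Theorem. ∎

## 4 Summary

We have determined all solutions of Abelian type of the GSWW equation under condition (5). There is no restriction on the number of phases, the genus, the degree of the rational expression or the analytic time dependence of its coefficients. The only solutions with $u_{xt}\not\equiv0$ are the Weierstrass waves of Class 3 and their degenerations. No enlargement of the expansion in [7] within the form (2) can therefore produce a multi-soliton, a breather, a multi-pole rational wave or a finite-gap solution of higher genus.

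Condition (5) is sharp. It fails at the two integrable ratios and at the negative ratios $\alpha/\beta=-1+1/n$ with $n\in\mathbb Z$, $|n|\ge2$. At these values we have shown that further solutions exist, but we have not classified them. The case $\alpha+\beta=0$ and expressions with time-dependent wave numbers or moduli lie outside the Theorem.

## References

[1] A. Eremenko, Meromorphic traveling wave solutions of the Kuramoto–Sivashinsky equation, arXiv:nlin/0504053.

[2] R. Conte and T.-W. Ng, Meromorphic solutions of a third order nonlinear differential equation, arXiv:1002.1209.

[3] M. J. Ablowitz, D. J. Kaup, A. C. Newell and H. Segur, *Stud. Appl. Math.* **53** (1974) 249.

[4] R. Hirota and J. Satsuma, *J. Phys. Soc. Japan* **40** (1976) 611.

[5] J. Hietarinta, in *Partially Integrable Evolution Equations in Physics*, eds. R. Conte and N. Boccara (Kluwer, 1990).

[6] P. A. Clarkson and E. L. Mansfield, On a shallow water wave equation, *Nonlinearity* **7** (1994) 975, arXiv:solv-int/9401003.

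[7] B. Bagchi, S. Das and A. Ganguly, New exact solutions of a generalized shallow water wave equation, *Phys. Scr.* **82** (2010) 025003, arXiv:1002.3412.

[8] B. Bagchi, S. Das and A. Ganguly, New multi-order exact solutions for a class of nonlinear evolution equations, arXiv:1111.4644.

[9] B. Bagchi and S. Das, New superposed elliptic solutions for a class of nonlinear evolution equations, arXiv:1403.7994.

[10] I. Krichever and T. Shiota, Abelian solutions of the KP equation, arXiv:0804.0274.

[11] J. Weiss, M. Tabor and G. Carnevale, *J. Math. Phys.* **24** (1983) 522.

[12] H. Airault, H. P. McKean and J. Moser, *Comm. Pure Appl. Math.* **30** (1977) 95.

[13] L. Zalcman, A heuristic principle in complex function theory, *Amer. Math. Monthly* **82** (1975) 813.
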